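# A short proof of the decomposition of boundary-weighted barycenter spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou and Kallel express the homology of the boundary-weighted barycenter spaces of a compact manifold $M$, over a field, in terms of ordinary barycenter spaces of $\partial M$ and $M/\partial M$. We give a short proof by writing down a homotopy equivalence
$$B_n^\partial(M)\simeq\bigvee_{0\le j\le n/2}B_j(M/\partial M)*B_{n-2j}(\partial M).$$
This wedge decomposition was suggested in their paper but left unproved. It also yields their connectivity and Euler characteristic theorem.

## 1. Introduction

A *measure* will mean a finitely supported nonnegative measure, and spaces of measures carry the weak topology. For a compact metrizable space $Z$, let $B_n(Z)$ be the space of probability measures on $Z$ with at most $n$ atoms. Thus $B_0(Z)=\varnothing$. For joins we use the usual convention $Z*\varnothing=\varnothing*Z=Z$.

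Let $X$ be a finite simplicial complex and $A$ a nonempty subcomplex. The *cost* of a measure on $X$ is $2p+q$, where $p$ and $q$ are its numbers of atoms in $X\setminus A$ and in $A$. For $n\ge1$, let
$$E_n=E_n(X,A)\subset B_n(X)$$
be the space of probability measures of cost at most $n$. A compact smooth manifold $M$ with nonempty boundary can be triangulated with $\partial M$ as a subcomplex. Its *boundary-weighted barycenter space* is $B_n^\partial(M)=E_n(M,\partial M)$.

**Theorem 1.** *For every such pair $(X,A)$ and every $n\ge1$,*
$$E_n(X,A)\simeq\bigvee_{0\le j\le n/2}B_j(X/A)*B_{n-2j}(A).$$

The summand $B_n(A)$ is based at $\delta_a$, for any chosen $a\in A$. The others are based at the Dirac mass at the collapsed point of $X/A$.

**Corollary 2.** *Let $M$ be a compact smooth manifold with nonempty boundary. With coefficients in any field,*
$$
\begin{aligned}
\widetilde H_k(B_n^\partial(M))\cong{}&\widetilde H_k(B_n(\partial M))\oplus\widetilde H_k(B_{n/2}(M/\partial M))\\
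&\oplus\bigoplus_{0<j<n/2}\ \bigoplus_{s+t=k-1}\widetilde H_s(B_j(M/\partial M))\otimes\widetilde H_t(B_{n-2j}(\partial M)),
\end{aligned}
$$
*where the term with $B_{n/2}$ is omitted for odd $n$.*

**Corollary 3.** *Let $M$ be as above.*

*(a) Suppose that $M$ and $\partial M$ are $r$-connected, $r\ge0$. Then $B_n^\partial(M)$ is $(n+r-2)$-connected for even $n$, and $(n+r-1+\min\{r,n-1\})$-connected for odd $n$. In particular it is simply connected if $r\ge1$ and $n\ge2$.*

*(b) If $\dim M$ is even, then $\chi(B_n^\partial(M))=\chi(B_{\lfloor n/2\rfloor}(M))$. In any dimension, $\chi(M)=0$ implies $\chi(B_n^\partial(M))=0$.*

### Previous results

The spaces $B_n^\partial(M)$ model low sublevels of variational problems with boundary concentration. Their homology and Euler characteristic were studied by Ahmedou, Kallel and Ndiaye [2, §5], building on the work of Kallel and Karoui [8] on ordinary barycenter spaces.

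The most complete treatment I know is that of Ahmedou and Kallel [1], which is used in [3]. Their Theorem 1.2 is Corollary 2, for connected $M$ of dimension at least two. Their Theorem 1.1 is Corollary 3, for $r\ge1$ and with the bound $n+r-1$ for odd $n$.

The proof in [1] arranges closed strata in a triangular diagram and filters it by rows. The row quotients are computed from pushout squares and formulas for quotients of joins. This determines each stage only after wedging it with the suspension of the previous stage. The extra summand is then cancelled in homology by counting dimensions. The authors point out that this suggests a wedge decomposition but does not prove one, because wedge summands cannot be cancelled in general. Connectivity and Euler characteristic are obtained by two further inductions.

### What is new

We filter by the number of interior atoms and use the mapping cone $X\cup CA$ as a model of $X/A$. The key observation is that **points of this mapping cone define measures of cost at most two**. It follows that each step of the filtration attaches exactly one of the desired summands, along a contractible subspace. The diagram of strata, the formulas for quotients of joins and the cancellation are not needed.

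To my knowledge, this proof, the splitting in Theorem 1 for general $n$, and the improved bound for odd $n$ are new. The splitting is given by an explicit map, needs no manifold or connectedness hypothesis, and decomposes homology with arbitrary coefficients.

Some ingredients are known. Contracting measures linearly to a point mass appears in [8] and [1], and a version of Lemma 5 is stated in [7, §2]. Realizing barycenter spaces through a Veronese embedding is classical (see [8, §5]), and moments are used to triangulate weighted barycenter spaces in [4, §4.3]. We prove what we need, and use no result about barycenter spaces from the literature.

Section 2 contains the whole proof of Theorem 1 and Corollary 2. Section 3 deduces Corollary 3 from two known facts about ordinary barycenter spaces. These facts are quoted in [1]; for completeness, the appendix proves them.

## 2. The decomposition

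We use two textbook theorems.

**Gluing** [6, 7.5.7]. Consider a map of diagrams
$$(F'\leftarrow K'\hookrightarrow J')\longrightarrow(F\leftarrow K\hookrightarrow J)$$
in which both inclusions are closed cofibrations. If its three components are homotopy equivalences, so is the induced map $F'\cup_{K'}J'\to F\cup_KJ$.

**Triangulation** [5, 2.2.7 and 9.2.1]. Polynomial images of semialgebraic sets are semialgebraic. A compact semialgebraic set has a finite triangulation in which any finitely many given closed semialgebraic subsets are subcomplexes.

The space $B_n(Z)$ is Hausdorff and is a continuous image of $Z^n\times\Delta^{n-1}$. Hence it is compact, and its topology is the quotient topology used in [1]. Push-forward of measures makes $B_n$ a functor that preserves homotopies.

**Lemma 4.** *Let $Z$ be a finite simplicial complex. For nonempty subcomplexes $Z_1,\dots,Z_m$ with $m\le n$, put*
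$$\langle Z_1,\dots,Z_m\rangle=\Big\{\sum t_i\delta_{z_i}: z_i\in Z_i,\ t\in\Delta^{m-1}\Big\}.$$
*Then $B_n(Z)$ has a finite triangulation in which all these sets are subcomplexes.*

*Proof.* Realize $Z$ linearly in $\mathbb R^N$, and send $\mu\in B_n(Z)$ to its moments $(\int x^\alpha\,d\mu)_{|\alpha|<2n}$. Two such measures have at most $2n$ atoms between them, and polynomials of degree less than $2n$ take arbitrary values at $2n$ points. So this continuous map is injective, and hence an embedding. It carries $\langle Z_1,\dots,Z_m\rangle$ onto a polynomial image of $Z_1\times\dots\times Z_m\times\Delta^{m-1}$. There are finitely many such sets, and $B_n(Z)$ is one of them. Apply the triangulation theorem. ∎

Let $C=(A\times[0,1])/(A\times\{1\})$ be the cone on $A$, with apex $v$, and set
$$Y=X\cup_AC,\qquad U=X\setminus A=Y\setminus C.$$
For a measure $\mu$ on $X$ or $Y$, let $p(\mu)$ be its number of atoms in $U$.

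By homotopy extension, the contraction of $C$ to its apex extends to a homotopy $h_t:Y\to Y$ fixing $v$, with
$$h_0=\mathrm{id},\qquad h_t(C)\subset C,\qquad h_1(C)=\{v\}.$$
In particular, the collapse $Y\to Y/C=X/A$ is a based homotopy equivalence, with inverse induced by $h_1$.

We identify the join $B_j(Y)*B_k(A)$ with the space of pairs $(\mu,\nu)$ of total mass one, where $\mu$ is a measure on $Y$ with at most $j$ atoms and $\nu$ is a measure on $A$ with at most $k$ atoms. The identification is $[\alpha,\beta,s]\mapsto(s\alpha,(1-s)\beta)$.

**Lemma 5.** *Let $j\ge1$ and $k\ge0$, and put*
$$J=B_j(Y)*B_k(A),\qquad K=\{(\mu,\nu)\in J:p(\mu)<j\},\qquad o=(\delta_v,0).$$
*Then $J$ has a finite triangulation with $K$ as a subcomplex and $o$ as a vertex, and $K$ is contractible.*

*Proof.* Inside $B_{j+k}(Y\sqcup A)$, the space $J$ is $\langle Y,\dots,Y,A,\dots,A\rangle$, with $j$ entries $Y$ and $k$ entries $A$. Replacing one $Y$ by $C$ gives $K$, and $\{o\}=\langle\{v\}\rangle$. So Lemma 4 gives the triangulation.

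Since $h_t(C)\subset C$, the homotopy $(\mu,\nu)\mapsto((h_t)_*\mu,\nu)$ stays in $K$. At its end, $\mu_1=(h_1)_*\mu$ has at most $j-1$ atoms other than $v$. Hence the further homotopy
$$\big((1-t)\mu_1+t\delta_v,\ (1-t)\nu\big),\qquad 0\le t\le1,$$
also stays in $K$. It ends at $o$. ∎

**Proof of Theorem 1.** Fix $a\in A$. Define a continuous map $\theta:Y\to E_2$ by
$$\theta(x)=\delta_x\quad(x\in X),\qquad \theta([b,t])=(1-t)\delta_b+t\delta_a\quad([b,t]\in C).$$
Extend it linearly to measures, by $\theta(\sum t_i\delta_{y_i})=\sum t_i\theta(y_i)$. For $0\le j\le n/2$, put $J_j=B_j(Y)*B_{n-2j}(A)$ and define the continuous map
$$f_j:J_j\to E_n,\qquad f_j(\mu,\nu)=\theta(\mu)+\nu.$$
It lands in $E_n$ because cost is subadditive and $2j+(n-2j)=n$. It sends the base point to $\delta_a$, and it satisfies
$$f_j(\mu,\nu)|_U=\mu|_U.\tag{1}$$

Let $F_j=\{\sigma\in E_n:p(\sigma)\le j\}$. We show by induction that $F_j$ is compact and that
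$$(f_0,\dots,f_j):J_0\vee\dots\vee J_j\longrightarrow F_j$$
is a homotopy equivalence. For $j=0$, this map is the identity of $B_n(A)$.

Let $j\ge1$, and let $K_j\subset J_j$ be the contractible subcomplex of Lemma 5. By (1), $f_j$ maps $K_j$ into $F_{j-1}$ and maps $J_j\setminus K_j$ into $F_j\setminus F_{j-1}$.

The latter map is a bijection. Indeed, a measure $\sigma\in F_j\setminus F_{j-1}$ has exactly $j$ atoms in $U$ and at most $n-2j$ in $A$, so $(\sigma|_U,\sigma|_A)$ is a preimage. For any preimage $(\mu,\nu)$, the measure $\mu|_U=\sigma|_U$ uses all $j$ available atoms of $\mu$. This forces $\mu=\sigma|_U$, and then $\nu=\sigma|_A$.

We therefore have a continuous bijection
$$F_{j-1}\cup_{K_j}J_j\longrightarrow F_j,$$
where the attaching map is $f_j|_{K_j}$. The source is compact and the target is Hausdorff, so this is a homeomorphism and $F_j$ is compact. Now consider the commutative diagram
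$$
\begin{array}{ccccc}
J_0\vee\dots\vee J_{j-1}&\longleftarrow&\{o\}&\hookrightarrow&J_j\\
\downarrow&&\downarrow&&\Vert\\
F_{j-1}&\longleftarrow&K_j&\hookrightarrow&J_j.
\end{array}
$$
By induction and Lemma 5, the vertical maps are homotopy equivalences and the inclusions are closed cofibrations. The gluing theorem completes the inductive step.

Finally, $F_{\lfloor n/2\rfloor}=E_n$, and $Y\to X/A$ induces based homotopy equivalences $J_j\to B_j(X/A)*B_{n-2j}(A)$. ∎

**Proof of Corollary 2.** Take $(X,A)=(M,\partial M)$. Reduced homology turns the wedge into a direct sum. For nonempty spaces and field coefficients, the homology of a join is given by [9, Lemma 2.1]:
$$\widetilde H_k(Z*Z')\cong\bigoplus_{s+t=k-1}\widetilde H_s(Z)\otimes\widetilde H_t(Z').$$
Apply this to the summands with $0<j<n/2$. ∎

## 3. Connectivity and Euler characteristic

Put $e(Z)=1-\chi(Z)$, and let $\kappa(Z)$ be the connectivity of $Z$ plus two. Thus $\kappa$ is $0$ for the empty space, $1$ for a disconnected space, and $\infty$ for a contractible one. For finite complexes,
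$$e(Z*Z')=e(Z)e(Z'),\qquad \kappa(Z*Z')\ge\kappa(Z)+\kappa(Z')\tag{2}$$
by [9, Lemmas 2.1 and 2.3]. If $G'$ is a nonempty subcomplex of a finite complex $G$, the homology sequence and the theorems of van Kampen and Hurewicz give
$$
\begin{gathered}
e(G)=e(G')+e(G/G'),\\
\kappa(G)\ge\min\{\kappa(G'),\kappa(G/G')\},\qquad
\kappa(G/G')\ge\min\{\kappa(G),\kappa(G')+1\}.
\end{gathered}\tag{3}
$$

The next proposition is due to Kallel and Karoui [8, Corollary 1.4 and Theorem 1.2], who state (a) for connected $Z$ and (b) for $r\ge1$. The disconnected case of (a) is in [7]. A proof of the full statement is in the appendix.

**Proposition 6.** *Let $Z$ be a nonempty finite simplicial complex.*

*(a) The series $P_Z(x)=\sum_{n\ge0}e(B_n(Z))x^n$ equals $(1-x)^{\chi(Z)-1}$.*

*(b) If $Z$ is $r$-connected, $r\ge0$, then $\kappa(B_n(Z))\ge2n+r$ for all $n\ge1$.*

By homotopy invariance, this also applies to $X/A\simeq Y$.

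**Proof of Corollary 3.** (a) By (3), $M/\partial M$ is $r$-connected. By (2) and Proposition 6(b), the $j$th summand in Theorem 1 has
$$
\kappa\ge\begin{cases}
2n+r,&j=0,\\
2n-2j+2r\ \ge\ n+1+2r,&0<j<n/2,\\
n+r,&j=n/2.
\end{cases}
$$
So the wedge has $\kappa\ge n+r$ for even $n$, and $\kappa\ge\min\{2n+r,\ n+1+2r\}$ for odd $n$. Subtracting two gives the claim.

(b) By Theorem 1, (2), (3) and Proposition 6(a),
$$
\begin{aligned}
1+\sum_{n\ge1}e(B_n^\partial(M))x^n&=P_{M/\partial M}(x^2)\,P_{\partial M}(x)\\
&=(1-x^2)^{\chi(M)-\chi(\partial M)}(1-x)^{\chi(\partial M)-1}.
\end{aligned}
$$
If $\dim M$ is even, then $\chi(\partial M)=0$ and the series equals $(1+x)P_M(x^2)$. Comparing coefficients gives the first claim.

If $\dim M$ is odd, then $\chi(\partial M)=2\chi(M)$. So in any dimension, $\chi(M)=0$ makes the series equal to $1/(1-x)$. This gives the second claim. ∎

## Appendix. Proof of Proposition 6

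We filter ordinary barycenter spaces in the same way. This is the analogue of the standard filtration of the symmetric powers of a pair.

For $(X,A)$ as in Section 1, let $G_j=\{\sigma\in B_n(X):p(\sigma)\le j\}$. This is $\langle X,\dots,X,A,\dots,A\rangle$, with $j$ entries $X$ and $n-j$ entries $A$, so it is a subcomplex by Lemma 4. We have $G_0=B_n(A)$, $G_n=B_n(X)$, and
$$G_j/G_{j-1}\simeq B_j(X/A)*B_{n-j}(A)\qquad(1\le j\le n).\tag{4}$$

To prove (4), take $J$ and $K$ from Lemma 5 with $k=n-j$. The compact subspace $J'=B_j(X)*B_{n-j}(A)$ of $J$ contains $J\setminus K$. The inclusion and the map $(\mu,\nu)\mapsto\mu+\nu$ induce continuous bijections of compact Hausdorff spaces
$$J/K\longleftarrow J'/(J'\cap K)\longrightarrow G_j/G_{j-1}.$$
Away from the base point, the inverse of the second map is again $\sigma\mapsto(\sigma|_U,\sigma|_A)$. Since $K$ is a contractible subcomplex, $J/K\simeq J$, and (4) follows.

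**(a)** By (2)–(4), $P_X=P_A\,P_{X/A}$. The proposed value $(1-x)^{-e(Z)}$ obeys the same product rule. The two agree for contractible $Z$, where both equal $1$. They agree for $S^0$, where both equal $1-x$, because $B_n(S^0)$ is an interval for $n\ge2$. The pairs $(D^d,S^{d-1})$ then give agreement for all spheres. Adding one simplex at a time to a vertex gives agreement for all $Z$.

**(b)** We first show, by induction on $d$ and then on $n$, that
$$\kappa(B_n(S^d))\ge2n+d-1\qquad(d\ge0,\ n\ge1).\tag{5}$$
For $d=0$ this holds because $B_1(S^0)=S^0$ and the other spaces are intervals.

For $d\ge1$, use the pair $(D^d,S^{d-1})$. By induction and (2), each space $B_j(S^d)*B_{n-j}(S^{d-1})$ with $0\le j<n$ has
$$\kappa\ge2j+\big(2(n-j)+d-2\big)=2n+d-2.$$
So $\kappa(G_{n-1})\ge2n+d-2$ by (3) and (4). The space $G_n=B_n(D^d)$ is contractible, and $G_n/G_{n-1}\simeq B_n(S^d)$. Hence (3) gives (5).

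Now let $Z$ be $r$-connected, with $r$-skeleton $S$. The inclusion $S\to Z$ is null-homotopic, so $Z$ is a retract of $Z'=Z\cup CS$. Then $B_n(Z)$ is a retract of $B_n(Z')$, and it suffices to treat $Z'$.

The complex $Z'$ is built from the cone $CS$ by adding simplices of dimension $d\ge r+1$ one at a time. The bounds $\kappa(B_n(\,\cdot\,))\ge2n+r$, for all $n\ge1$, hold for the cone because it is contractible. They hold for each successive quotient $S^d$ by (5). By (2)–(4), whenever they hold for $A$ and $X/A$, they hold for $X$. Hence they hold for $Z'$. ∎

## References

1. M. Ahmedou and S. Kallel, *Boundary-weighted barycenter spaces*, arXiv:2608.22040.
2. M. Ahmedou, S. Kallel and C. B. Ndiaye, *The resonant boundary $Q$-curvature problem and boundary-weighted barycenters*, arXiv:1604.03745.
3. M. Ahmedou, Z. Hu, H. Wang and L. Zhang, *Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary*, arXiv:2610.41760.
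4. M. Ahmedou, Z. Tang and H. Wang, *Topological degree for singular $N$-mean field equations*, arXiv:2610.20281.
5. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
6. R. Brown, *Topology and Groupoids*, BookSurge, 2006.
7. S. Kallel, *Formal barycenter spaces with weights: the Euler characteristic*, arXiv:1808.00038.
8. S. Kallel and R. Karoui, *Symmetric joins and weighted barycenters*, Adv. Nonlinear Stud. 11 (2011), 117–143; arXiv:math/0602283.
9. J. Milnor, *Construction of universal bundles, II*, Ann. of Math. 63 (1956), 430–436.
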